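\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The existence of the $S$-functional calculus for $n$-tuples of vector fields}
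\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $S$-functional calculus is defined for an $n$-tuple of unbounded noncommuting operators as soon as its $S$-resolvent set is nonempty. We determine when this happens for a generic tuple of vector fields $X_1,\ldots,X_n$, that is, for the operator $T=\sum e_jX_j$ on $L^p$.

On a compact manifold the calculus always exists for $p=2$. We show that, for a generic tuple in dimension at least $n+2$, it exists for some $p\neq2$ if and only if the vector fields span a fat distribution. In this case the $S$-spectrum does not depend on $p\in(1,\infty)$. Otherwise it consists of all paravectors for every $p\neq 2$. The obstruction comes from Besicovitch sets. It is local, so no boundary condition removes it.

By Adams' theorem, a generic tuple therefore has no $S$-functional calculus on $L^p$, $p\ne2$, once its codimension is at least $2$ and at least the Radon--Hurwitz number of $n$. The same conclusion holds for every bracket generating pair in dimension at least four. If $n$ is odd and a further vector field is added as scalar part, the calculus generically fails even on $L^2$.
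\end{abstract}

\section{Introduction}
The interest in quaternionic operators goes back to the work of Birkhoff and von Neumann on the foundations of quantum mechanics \cite{BvN}, and the problem of forming functions of several noncommuting operators has the same origin. The $S$-functional calculus of Colombo, Sabadini and Struppa \cite{CSS08,CSS11} addresses both problems. A tuple $T_1,\ldots,T_n$ is encoded in the operator $T=\sum e_jT_j$, where the $e_j$ are anticommuting imaginary units. A paravector $s$ belongs to the $S$-resolvent set $\rho_S(T)$ if
\[\Q_s(T)=T^2-2\mathrm{Re}(s)T+|s|^2\id\]
has a bounded inverse, and to the $S$-spectrum $\sigma_S(T)$ otherwise.

For unbounded operators, the calculus originally required a real point in $\rho_S(T)$. Gantner \cite{Gantner} removed this restriction. He constructed the calculus, with its product rule, spectral mapping theorem and spectral projections, for any closed operator that satisfies
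\begin{equation}\label{Hyp}
\rho_S(T)\neq\emptyset .
\end{equation}
This leaves the question which tuples of noncommuting operators satisfy \eqref{Hyp}.

The basic examples of unbounded noncommuting operators are vector fields $X_1,\ldots,X_n$ on a manifold of dimension $d$. The applications of the theory have concentrated on the elliptic case $d=n$: gradients with nonconstant coefficients, which appear in fractional diffusion \cite{CGP,MS}, and Dirac operators on Riemannian manifolds \cite{BCLS}. There the commutators $[X_j,X_k]$ are combinations of the $X_j$ and contribute only terms of lower order to $T^2$. On a compact manifold the spectrum in $L^p$ is then independent of $p$; for noncompact manifolds see \cite{AG,CG}. If the commutators point in new directions, they belong to the leading part of $T^2$, and $T$ is a horizontal Dirac operator in the sense of sub-Riemannian geometry. Hasselmann \cite{Hasselmann} showed that such operators are not hypoelliptic, and their spectra in $L^2$ were computed for certain nilmanifolds in \cite{Hasselmann,KU}. In $L^2$ of a compact manifold, \eqref{Hyp} is automatic because $T$ is self-adjoint up to a bounded term. The $S$-functional calculus is however a theory for Banach spaces.

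In this paper we decide \eqref{Hyp} in $L^p$, $1<p<\infty$, for generic tuples. The answer depends on the Levi matrices
\[G(\xi)=\big(\langle\xi,[X_j,X_k]\rangle\big)_{j,k=1}^n,\]
where $\xi$ runs through the nonzero covectors that annihilate $X_1,\ldots,X_n$. The tuple is called fat if all of them are invertible. Our main result, Theorem~\ref{Main}, concerns an open and dense set of tuples on a compact manifold with $n\ge 2$ and $d\geq n+2$. It states that
\begin{itemize}
\item if the tuple is fat, then the calculus exists in every $L^p$ and $\sigma_S(T)$ is independent of $p$;
\item if the tuple is not fat, then $\rho_S(T)=\emptyset$ in $L^p$ for every $p\neq2$.
\end{itemize}
Fat tuples exist only if $d-n$ is smaller than the Radon--Hurwitz number of $n$, so the second alternative is the usual one. It follows from an explicit condition on the vector fields at a single point, and it then holds on any manifold and under any boundary condition (Theorem~\ref{Empty}). For quaternionic operators this condition covers every bracket generating pair with $d\geq4$, and every triple that spans at least five dimensions together with its commutators (Corollary~\ref{Quat}). We also treat operators $X_0+\sum e_jX_j$ with a scalar part. For these even fatness does not help, and for odd $n$ the calculus generically fails in $L^2$ as well (Theorem~\ref{Para}).

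The negative results rest on the idea behind Fefferman's theorem on the ball multiplier \cite{Fefferman}. Kenig and Tomas \cite{KT} used this idea to show that the resolvents of certain nonelliptic operators with constant coefficients are unbounded in $L^p$. In our situation the operator with frozen coefficients is a Euclidean Dirac operator in $n$ of the variables, which satisfies \eqref{Hyp} for all $p$. The obstruction is thus created by the commutators, and it arises in two different ways. For odd $n$, wave packets of high frequency travel along the abnormal curves of the tuple, and we arrange these curves in a Besicovitch configuration. Propagation along abnormal curves is known for sub-Laplacians, see \cite{Savale,CdVL,Benedetto}. For even $n$, we reduce $T$ to a double well problem. The tunnel effect turns the resolvent, in a limit, into the Fourier multiplier of a plane domain with curved boundary. For fat tuples we construct a parametrix by the methods of \cite{Boutet,BG}.

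\section{Preliminary results}
Let $\F$ be the real Clifford algebra $\R_n$ and $\F_0=\R^{n+1}$ its space of paravectors. If $n\leq3$, we also allow $\F=\F_0=\H$. In both cases $e_j^2=-1$ and $e_je_k=-e_ke_j$ for $j\neq k$. We denote by $M$ a smooth manifold of dimension $d$ without boundary, endowed with a smooth positive density. A \emph{tuple} consists of smooth real vector fields $X_1,\ldots,X_n$ on $M$ that are linearly independent at every point. Always $1<p<\infty$, and $p'$ is the conjugate exponent.

\subsection{Vector operators and their $S$-spectrum}
\begin{definition}
The vector operator of a tuple is $T=\sum_{j=1}^ne_jX_j$. A \emph{realization} of $T$ in $L^p$ is a closed right linear operator in $L^p(M;\F)$ whose domain contains $C_c^\infty(M;\F)$ and which acts as $T$ in the sense of distributions. Its $S$-resolvent set consists of all $s\in\F_0$ for which $\Q_s(T):\dom(T^2)\to L^p(M;\F)$ is bijective with bounded inverse.
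\end{definition}
If $M$ is compact, then by Friedrichs' lemma there is exactly one realization in $L^p$, and the smooth functions are a core for it. We denote it by $T_p$.

We complexify with a new imaginary unit $i$ that commutes with $\F$, and set $E=\F\otimes\C$. The $e_j$ act on $E$ by left multiplication as skew-Hermitian matrices. This and the relations above are the only properties of $E$ that we use. The formal adjoint of $T$ is $T^*=\sum e_j(X_j+\dv X_j)$. To treat $T$ and $T^*$ together, we write
\[T_b=\sum_{j=1}^ne_j(X_j+b_j),\qquad b_j\in C^\infty(M;\C),\]
and consider the estimate
\begin{equation}\label{Est}
\|u\|_p\leq C\|(T_b-\lambda)u\|_p,\qquad u\in C_c^\infty(M;E).
\end{equation}

\begin{lemma}\label{Compl}
Let $T$ be a realization in $L^p$, let $s\in\F_0$ have vectorial part $\underline s$, and set $\lambda=\mathrm{Re}(s)+i|\underline s|$. Then $s\in\rho_S(T)$ if and only if $\lambda$ belongs to the resolvent set of the complexification of $T$. If $\rho_S(T)\neq\emptyset$, there is a $\lambda\in\C\setminus\R$ such that
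\[\|u\|_p\leq C\|(T-\lambda)u\|_p\quad\text{and}\quad\|u\|_{p'}\leq C\|(T^*-\overline\lambda)u\|_{p'},\qquad u\in C_c^\infty(M;E).\]
\end{lemma}
\begin{proof}
On $\dom(T^2)$ we have $\Q_s(T)=(T-\lambda)(T-\overline\lambda)=(T-\overline\lambda)(T-\lambda)$. If this operator is bijective, then $T-\lambda$ is surjective, and it is injective because its kernel lies in $\dom(T^2)$. Conversely, if $T-\lambda$ is invertible, then so is its complex conjugate $T-\overline\lambda$, and hence $\Q_s(T)$.

A nonempty resolvent set is open, so it contains a nonreal $\lambda$. This gives the first estimate. The second follows from $\langle f,u\rangle=\langle(T-\lambda)^{-1}f,(T^*-\overline\lambda)u\rangle$ for $f\in L^p$.
\end{proof}

\subsection{The Levi matrix}
Let $\D_x$ be the span of the vectors $X_j(x)$ and let $\D_x^\perp\subset T_x^*M$ be its annihilator. For $\xi\in\D_x^\perp$ we set $G_{jk}(\xi)=\langle\xi,[X_j,X_k](x)\rangle$, and for $\kappa\in\R^n$ we set $X_\kappa=\sum\kappa_jX_j$.

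If $O$ is a smooth function with values in the orthogonal matrices, we may replace $X_j$, $b_j$ and $e_j$ by $\sum_kO_{jk}X_k$, $\sum_kO_{jk}b_k$ and $\sum_kO_{jk}e_k$. We call this a \emph{rotation}. It leaves $T_b$ unchanged and replaces $G$ by $OGO^{\top}$.

\begin{definition}\label{DefDeg}
A tuple is \emph{fat} if $d>n$ and $G(\xi)$ is invertible for every nonzero $\xi\in\D^\perp$. A covector $\xi_0\in\D_{x_0}^\perp$ is a \emph{simple degeneracy} in the following two cases.
\begin{enumerate}[(i)]
\item $n$ is odd, $\ker G(\xi_0)$ is a line $\R\kappa$, and $G(\xi_1)\kappa\neq0$ for some $\xi_1\in\D_{x_0}^\perp$.
\item $n$ is even and $\ker G(\xi_0)$ has a basis $\kappa,\kappa'$ such that
\[[X_\kappa,X_{\kappa'}](x_0)\notin\D_{x_0}\qquad\text{and}\qquad\langle\xi_0,[X_\kappa,[X_\kappa,X_{\kappa'}]](x_0)\rangle\neq0.\]
\end{enumerate}
\end{definition}
For the notion of fatness, see \cite{Montgomery}. A simple degeneracy is the generic way in which it fails.

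\begin{lemma}\label{Generic}
Let $M$ be compact, $n\geq2$ and $d\geq n+2$. The fat tuples and the tuples with a simple degeneracy form two disjoint open sets, whose union is dense among all tuples in the $C^\infty$-topology.
\end{lemma}
\begin{proof}
A simple degeneracy is nonzero, so the sets are disjoint. Fatness is an open condition by compactness, and (i) is clearly open. In case (ii), choose $\xi_1\in\D_{x_0}^\perp$ that does not annihilate $[X_\kappa,X_{\kappa'}](x_0)$. The Pfaffian of $G(\xi_0+t\xi_1)$ then has a simple zero at $t=0$. This zero persists under small perturbations, the kernel at the new zero is a nearby plane, and the two conditions in (ii) remain valid.

Suppose that $G(\xi_0)$ is singular for some nonzero $\xi_0\in\D_{x_0}^\perp$. Choose coordinates centered at $x_0$ with $X_j(x_0)=\partial_j$ and $\xi_0=dx_d$. Set $\xi_1=dx_{d-1}$ and let $\psi$ be a cutoff function that equals $1$ near $x_0$. For a skew-symmetric matrix $c$, adding $\psi\sum_{k\le n}c_{kj}x_k\partial_d$ to $X_j$ changes $G(\xi_0)$ by $2c$ and leaves $\D_{x_0}$ and $G(\xi_1)$ unchanged. In the same way we can change $G(\xi_1)$ alone. An arbitrarily small perturbation therefore gives (i) if $n$ is odd. If $n$ is even, it gives a two-dimensional kernel on which the form $G(\xi_1)$ does not vanish, which is the first condition in (ii). After a constant rotation of the tuple and of $x_1,\ldots,x_n$, this kernel corresponds to $X_1,X_2$. Adding $t\psi x_1^2\partial_d$ to $X_2$ changes $\langle\xi_0,[X_1,[X_1,X_2]]\rangle$ by $2t$ and does not change the Levi matrices at $x_0$.
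\end{proof}

\subsection{A model operator}
Let $\mathcal P$ be the real vector space of the operators $P=\alpha\cdot\partial_y+i\beta\cdot y$ on the Schwartz space $\Sch(\R^N)$, where $\alpha,\beta\in\R^N$. We write $\alpha=\alpha(P)$. The commutator $[P,P']=i(\alpha\cdot\beta'-\alpha'\cdot\beta)$ makes $\mathcal P$ a symplectic space, and $|e^P\phi(y)|=|\phi(y+\alpha(P))|$. The next lemma collects standard facts on the Dirac operator in a constant magnetic field.

\begin{lemma}\label{Landau}
Let $P_1,\ldots,P_{2m}\in\mathcal P$ satisfy $[P_j,P_k]=iG_{jk}$ with an invertible matrix $G$. Let $W$ be their span, let $W^\perp$ be its commutant in $\mathcal P$, and let $D=\sum_{j=1}^{2m}e_jP_j$ act on $\Sch(\R^N;E)$.
\begin{enumerate}[(i)]
\item We have $\ker D=\K\otimes E_0$, where $\{0\}\neq E_0\subset E$ and $\K\subset\Sch(\R^N)$ contains a Gaussian.
\item The orthogonal projection $\Pi=\Pi_\K\otimes\pi_0$ onto $\ker D$ is continuous on $\Sch$. So is the operator $D^+$ defined by $DD^+=D^+D=1-\Pi$ and $\Pi D^+=0$. If the $P_j$ and $e_j$ depend smoothly on parameters, then so do $\Pi_\K$, $\pi_0$ and $D^+$.
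\item We have $\Pi_\K P\Pi_\K=0$ for $P\in W$, and $\Pi_\K$ commutes with $J$ and $e^J$ for $J\in W^\perp$.
\item The space $E_0$ lies in an eigenspace of $e_1\cdots e_{2m}$, and $\pi_0e_j\pi_0=0$ for $j\leq2m$. Any matrix that anticommutes with $e_1,\ldots,e_{2m}$ commutes with $\pi_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a rotation, the only nonzero commutators are $[P_{2k-1},P_{2k}]=ig_k$ with $g_k>0$. Set $a_k=P_{2k-1}-iP_{2k}$ and $\theta_k=\frac12(ie_{2k}-e_{2k-1})$. Then $[a_k,a_k^*]=2g_k$ and $\theta_k\theta_k^*+\theta_k^*\theta_k=1$, and
\[D=\sum_{k=1}^m(\theta_k^*a_k+\theta_ka_k^*),\qquad D^2=\sum_{k=1}^m(a_k^*a_k+2g_k\theta_k^*\theta_k).\]
Thus $\ker D=\K\otimes E_0$ with $\K=\bigcap\ker a_k$ and $E_0=\bigcap\ker\theta_k$. The space $E_0$ is the joint eigenspace of the commuting matrices $e_{2k-1}e_{2k}$ for the eigenvalue $i$, and it has dimension $2^{-m}\dim E$. Since each $e_j$ with $j\le 2m$ anticommutes with $e_1\cdots e_{2m}$, we obtain (iv).

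The span of the $a_k$ corresponds to the positive spectral subspace of $iG$, so it depends smoothly on the parameters. Locally we choose a smooth basis of it with $[a_k,a_l^*]=2\delta_{kl}$, and a smooth symplectic basis of $W^\perp$. Conjugation with a smooth family of metaplectic operators \cite[Chapter~4]{Folland} turns $a_k$ into $\partial_{y_k}+y_k$, and $W^\perp$ into operators in $y_{m+1},\ldots,y_N$. This shows (i) and (iii). Now $D$ is a globally elliptic symmetric system in $y_1,\ldots,y_m$, whose kernel in these variables has constant finite dimension. Hence $D+\Pi$ is a smooth family of isomorphisms between any two consecutive Sobolev spaces of the harmonic oscillator \cite[Chapter~IV]{Shubin}. As $D^+=(D+\Pi)^{-1}-\Pi$, we obtain (ii).
\end{proof}

The following is a form of H\"ormander's construction in \cite{Hormander}.

\begin{lemma}\label{Zero}
If $G(\xi_0)$ is invertible for some $\xi_0\in\D^\perp_{x_0}$, then \eqref{Est} fails for $\lambda=0$ and every $p$.
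\end{lemma}
\begin{proof}
Take coordinates $y$ centered at $x_0$ and write $X_j=\alpha_j(y)\cdot\partial_y$. On functions of the form $e^{i\xi_0\cdot y/\eps^2}U(y/\eps)$, the operator $X_j+b_j$ acts on the profile $U$ as
\begin{equation}\label{Expand}
\eps^{-1}P_j+Q_j+O(\eps),\qquad P_j=\alpha_j(0)\cdot\partial_y+i\,y\cdot\nabla(\xi_0\cdot\alpha_j)(0).
\end{equation}
Here $Q_j$ is a scalar differential operator with polynomial coefficients, and $[P_j,P_k]=iG_{jk}(\xi_0)$. Take $0\neq U\in\ker D$. By Lemma~\ref{Landau}(iv), $\Pi\sum e_jQ_jU=0$. With $U_1=-D^+\sum e_jQ_jU$, the profile $U+\eps U_1$ is therefore mapped by $T_b$ to a profile of norm $O(\eps)$. Cutting off to a fixed neighborhood of $x_0$ costs $O(\eps^\infty)$.
\end{proof}

\subsection{Besicovitch sets and Fourier multipliers}
We need a variant of the construction in \cite{Keich} in which the tubes separate at both ends.

\begin{lemma}\label{Bes}
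Let $q>1$ and $R>0$. There are finitely many intervals $\Delta_\nu\subset\R$ and numbers $c_\nu\in[0,1]$ such that the functions $\rho_s=\sum_\nu1_{\Delta_\nu+sc_\nu}$ satisfy
\[\|\rho_s\|_q\leq1\quad\text{for }s\notin(-1,2),\qquad\|\rho_s\|_q\geq R\quad\text{for }s\in[0,\tfrac12].\]
\end{lemma}
\begin{proof}
Let $K\geq2$ be an integer and $r=\frac12(1-\frac1K)$. For $\nu\in\{0,1\}^K$ define $\Delta_\nu$ and $c_\nu$ by
\[\Delta_\nu+sc_\nu=[0,r^K]+\sum_{k=1}^K\nu_kr^k\Big(s-\frac kK\Big).\]
Then $\|\rho_s\|_1=(2r)^K\in[\frac14,1]$.

If $s\notin(-1,2)$, the numbers $w_k=r^k|s-k/K|$ satisfy $w_{k+1}\leq r(1+1/K)w_k\leq w_k/2$. Hence $w_k-\sum_{l>k}w_l\geq w_K\geq r^K$, and the intervals have disjoint interiors.

If $s\in[0,\frac12]$, let $j=\lfloor Ks\rfloor$. Then $\sum_{k>j}r^k|s-k/K|\leq\sum_{k>j}2^{-k}(k-j)/K\leq2^{1-j}/K$. Grouping the intervals according to $\nu_1,\ldots,\nu_j$, we see that their union has measure at most $2/K+2^{-K/2}$. For large $K$ the claim follows from H\"older's inequality.
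\end{proof}

We also use the local form of Fefferman's theorem \cite{Fefferman}, and recall his argument. Here $\Fo$ is the Fourier transform.

\begin{corollary}\label{Feff}
Let $p>2$ and let $\Omega,O\subset\R^2$ be open sets such that $O\cap\partial\Omega$ is a smooth arc with nonzero curvature, with $\Omega$ on one side of it. There is no constant $C$ such that $\|\Fo^{-1}(1_\Omega g)\|_p\leq C\|\Fo^{-1}g\|_p$ for all $g\in C_c^\infty(O)$.
\end{corollary}
\begin{proof}
By Khintchine's inequality, such an estimate extends to $\ell^2$-valued functions. Apply it to $g_\nu(\xi)=\Fo f_\nu(L(\xi-\xi_\nu))$, where $\xi_\nu\in O\cap\partial\Omega$ and $\Fo f_\nu\in C_c^\infty$, and let $L\to\infty$. The set $\Omega$ turns into half-planes, and we obtain
\[\Big\|\Big(\sum|H_\nu f_\nu|^2\Big)^{1/2}\Big\|_p\leq C'\Big\|\Big(\sum|f_\nu|^2\Big)^{1/2}\Big\|_p,\]
where $H_\nu$ is the Hilbert transform in the direction normal to $\partial\Omega$ at $\xi_\nu$. By density this holds for all $f_\nu\in L^p$. The normals fill an arc, so after a linear change of variables they include all directions $(1,c)$ with $c\in[0,1]$. Let $f_\nu$ be the characteristic function of the part $2\leq s\leq3$ of the tube $\{(s,y):y\in\Delta_\nu+sc_\nu\}$. Then $|H_\nu f_\nu|\geq1/(3\pi)$ on the part $0\leq s\leq\frac12$ of this tube. This contradicts Lemma~\ref{Bes} with $q=p/2$ and large $R$.
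\end{proof}

\section{Tuples of odd length and abnormal curves}\label{OddSec}
In this section $n=2m+1$ and $N=d-1$, and $\xi_0,\xi_1$ are as in Definition~\ref{DefDeg}(i). We first choose coordinates along an abnormal curve.

Let $H_j$ be the Hamilton field of $h_j(\xi)=\langle\xi,X_j\rangle$. On $\D^\perp=\{h_1=\cdots=h_n=0\}$ we have $H_jh_k=G_{jk}$. Near $\xi_0$ the kernel of $G$ is spanned by a smooth unit vector $\kappa$, and $\sum\kappa_jH_j$ is tangent to $\D^\perp$. Let $\xi(t)$ be its integral curve through $\xi_0$, for $t$ in a small interval $\mathcal J$ around $0$. Its projection $\gamma(t)$ to $M$ satisfies $\dot\gamma=X_{\kappa(\xi(t))}$.

Choose smooth orthogonal matrices $O(t)$ with last row $\kappa(\xi(t))$. Extend the parameter of $\gamma$ to a function $t$ near $x_0$ whose differential at $\gamma(t)$ annihilates $\sum_kO_{jk}(t)X_k$ for $j\leq2m$. We rotate by $O(t)$, so that the $e_j$ now depend on $t$. Finally we complete $t$ to a coordinate system by functions $y\in\R^N$ that vanish on $\gamma$ and are constant along the new field $X_n$. Then
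\[X_n=\beta_n\partial_t,\qquad X_j=\beta_j\partial_t+\alpha_j\cdot\partial_y\quad(j\leq2m),\qquad\beta_n(t,0)=1,\quad\beta_j(t,0)=0.\]
Since all $h_j$ vanish on $\xi(t)$, this curve is an integral curve of the Hamilton field of the new $h_n$. As it has no $dt$-component, it follows that $\xi(t)=\eta_0\cdot dy$ with a constant vector $\eta_0$. In particular $\eta_0\cdot\alpha_j(t,0)=0$. The operators
\[P_j(t)=\alpha_j(t,0)\cdot\partial_y+i\,y\cdot\nabla_y(\eta_0\cdot\alpha_j)(t,0),\qquad j\leq2m,\]
satisfy $[P_j,P_k]=iG_{jk}(\xi(t))$, and this $2m\times2m$ matrix is invertible. We use the notation of Lemma~\ref{Landau} for them.

\begin{definition}
A smooth path $\phi(t)\in\K(t)$ is \emph{parallel} if $\Pi_\K\dot\phi=0$. A smooth path $J(t)\in W(t)^\perp$ is \emph{parallel} if $\dot J(t)\in W(t)$.
\end{definition}

\begin{lemma}\label{Transport}
If \eqref{Est} holds, there is a constant $C'$ such that
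\[\|\chi\phi\|_{L^p(\mathcal J\times\R^N)}\leq C'\|\chi'\phi\|_{L^p(\mathcal J\times\R^N)}\]
for all parallel $\phi$ and all $\chi\in C_c^\infty(\mathcal J)$.
\end{lemma}
\begin{proof}
As in \eqref{Expand}, the operator $T_b-\lambda$ acts on the profile of $e^{i\eta_0\cdot y/\eps^2}U(t,y/\eps)$ as
\[\eps^{-1}D(t)+D_1+O(\eps),\qquad D_1=e_n\big(\partial_t+b_n(t,0)+\lambda e_n\big)+\sum_{j\leq2m}e_jQ_j(t),\]
where the $Q_j(t)$ are scalar differential operators in $y$. By Lemma~\ref{Landau}(iv), $e_n$ commutes with $\pi_0$. Hence
\[\pi_0\dot\sigma+(b_n(t,0)+\lambda e_n)\sigma=0\]
is a linear differential equation for a section $\sigma(t)\in E_0(t)$. Fix a nonzero solution and set $U=\chi\phi\sigma$. Since $\pi_0e_j\pi_0=0$ for $j\leq2m$ and $\phi$ is parallel, we have $\Pi D_1U=\chi'\phi\,e_n\sigma$. With $U_1=-D^+D_1U$, the profile $U+\eps U_1$ is therefore mapped to $\chi'\phi\,e_n\sigma+O(\eps)$. We cut off to a fixed neighborhood of $\gamma$, apply \eqref{Est} and let $\eps\to0$.
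\end{proof}

\begin{lemma}\label{Family}
After shrinking $\mathcal J$, there are a nonzero parallel path $\phi$, smooth invertible matrices $A(t)$ and a smooth curve $v(t)\in\R^N$ with $v(0)=0$ and $\dot v(0)\neq0$, which have the following property. For all $a\in\R^N$ and $c\in\R$ there is a parallel path $\phi_{a,c}$ with
\[|\phi_{a,c}(t,y)|=\big|\phi\big(t,y-A(t)(a+cv(t))\big)\big|.\]
\end{lemma}
\begin{proof}
Since $\mathcal P=W\oplus W^\perp$, every element of $W(0)^\perp$ extends uniquely to a parallel path, and the commutator of two parallel paths is constant. Choose a parallel symplectic basis $J_l,J_l'$, $m<l\leq N$, with $[J_l,J_l']=i$, and set $a_l=J_l-iJ_l'$. The common kernel of the $a_l$ in $\K(t)$ is a line spanned by a Gaussian. Let $\phi(t)$ be a nonzero smooth section of these lines with $\langle\dot\phi,\phi\rangle=0$. By Lemma~\ref{Landau}(iii),
\[a_l\Pi_\K\dot\phi=\Pi_\K a_l\dot\phi=-\Pi_\K\dot a_l\phi=0.\]
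So $\Pi_\K\dot\phi$ is a multiple of $\phi$, and hence zero. If $J$ is parallel, then $[\dot J,J]=0$ and $\partial_t(e^J\phi)=e^J(\dot J\phi+\dot\phi)$. By Lemma~\ref{Landau}(iii), $e^J\phi$ is again parallel. It remains to find suitable displacements $\alpha(J(t))$.

The vectors $\alpha(P_j(0))$ are linearly independent. For every $a\in\R^N$ we can thus solve the equations $[P_j(0),J]=0$ with $\alpha(J)=a$. This gives parallel paths $J_a$, depending linearly on $a$, with $\alpha(J_a(t))=A(t)a$, where $A(0)$ is the identity.

We have $\xi_1=\eta_1\cdot dy$ with $\eta_1\cdot\alpha_j(0,0)=0$. Thus $i\eta_1\cdot y\in W(0)^\perp$. Let $J_*$ be the parallel path with this initial value. Differentiating $[P_j,J_*]=0$ at $t=0$ yields
\[[P_j,\dot J_*]=-[\dot P_j,J_*]=-i\,\eta_1\cdot\partial_t\alpha_j(0,0)=-iG_{nj}(\xi_1).\]
By assumption this is nonzero for some $j$. So $\dot J_*(0)$ is a nonzero element of $W(0)$, on which $\alpha$ is injective. We set $v(t)=A(t)^{-1}\alpha(J_*(t))$ and $\phi_{a,c}=e^{-J_a-cJ_*}\phi$.
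\end{proof}

\begin{theorem}\label{Odd}
If $n$ is odd and the tuple has a simple degeneracy, then \eqref{Est} fails for all $p>2$, all $\lambda\in\C$ and all $b$.
\end{theorem}
\begin{proof}
Assume \eqref{Est} and set $q=p/2$. We apply Lemma~\ref{Transport} to linear combinations of the $\phi_{a,c}$ with random signs. By Khintchine's inequality, it remains true with $\phi$ replaced by any weighted square sum of the $\phi_{a,c}$, and by Riemann sums we may also integrate over $a$. For finitely many boxes $B_\nu\subset\R^N$ and numbers $c_\nu$, we have
\[\sum_\nu\int_{B_\nu}|\phi_{a,c_\nu}(t,A(t)y)|^2\,da=(k_t*\varrho_t)(y),\qquad k_t(y)=|\phi(t,A(t)y)|^2,\quad\varrho_t=\sum_\nu1_{B_\nu+c_\nu v(t)}.\]
Therefore $\int|\chi|^p\|k_t*\varrho_t\|_q^q\,dt\leq C\int|\chi'|^p\|k_t*\varrho_t\|_q^q\,dt$. Replace $(B_\nu,c_\nu)$ by $(LB_\nu,Lc_\nu)$, rescale $y$ and let $L\to\infty$. Then $k_t$ becomes an approximate identity whose mass is bounded above and below, and we obtain
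\begin{equation}\label{Poinc}
\int|\chi(t)|^p\|\varrho_t\|_q^q\,dt\leq C\int|\chi'(t)|^p\|\varrho_t\|_q^q\,dt,
\end{equation}
with $C$ independent of the $B_\nu$ and $c_\nu$.

We may assume $\dot v_1(0)\neq0$. After shrinking $\mathcal J$ and multiplying $v$ by a constant, $v_1$ is a diffeomorphism of $\mathcal J$ onto an interval that contains $[-2,3]$. Fix $\chi$ with $\chi=1$ where $v_1\in[-1,2]$. Take $\Delta_\nu$ and $c_\nu$ from Lemma~\ref{Bes} and set $B_\nu=\Delta_\nu\times[0,L]^{N-1}$. As $L\to\infty$, we have $L^{1-N}\|\varrho_t\|_q^q\to\|\rho_{v_1(t)}\|_q^q$. So \eqref{Poinc} gives
\[R^q\,\big|\{t:0\leq v_1(t)\leq\tfrac12\}\big|\leq C\int|\chi'|^p\,dt,\]
which is false for large $R$.
\end{proof}

\section{Tuples of even length and the tunnel effect}
In this section $n=2m+2$, and $\xi_0\in\D^\perp_{x_0}$ is a simple degeneracy. After a constant rotation and a multiplication of $\xi_0$ by a real number, the kernel of $G(\xi_0)$ corresponds to $X_1,X_2$, and
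\begin{equation}\label{Norm}
\langle\xi_0,[X_1,[X_1,X_2]]\rangle=2,\qquad\langle\xi_0,[X_2,[X_1,X_2]]\rangle=0.
\end{equation}

\subsection{Reduction to two vector fields}
We use coordinates $x,y$, $r=(r_3,\ldots,r_n)$, $z$, $v\in\R^{d-n-2}$ and $w$, with the weights $6,6,9,12,13$ and $18$, respectively. To \emph{rescale} means to multiply each coordinate by $\eps$ to the power of its weight.

\begin{lemma}\label{Coord}
The coordinates can be chosen, centered at $x_0$, such that the rescaled vector fields have the Taylor expansions
\begin{align*}
X_1&=\eps^{-6}\partial_x+O(\eps^{-5}),\qquad X_2=\eps^{-6}(\partial_y+x\partial_z+x^2\partial_w)+O(\eps^{-5}),\\
X_j&=\eps^{-9}\Big(\partial_{r_j}+\frac12\sum_{k\geq3}G_{kj}(\xi_0)r_k\partial_w\Big)+O(\eps^{-7}),\qquad j\geq3.
\end{align*}
\end{lemma}
\begin{proof}
Write $(x_1,\ldots,x_n)=(x,y,r)$. We start with coordinates such that $X_j=\partial_{x_j}$, $[X_1,X_2]=\partial_z$ and $\xi_0=dw$ at $x_0$. Let $f$ be one of the coordinates $z,v_l,w$. After subtracting a quadratic form in $x_1,\ldots,x_n$ from $f$, we have
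\[X_jf=\frac12\sum_{k\le n}df\big([X_k,X_j](x_0)\big)\,x_k+\text{terms of weight at least }12.\]
Moreover $X_jx_k-\delta_{jk}$ has weight at least $6$. Since $dv_l([X_1,X_2](x_0))=0$ and the first two rows of $G(\xi_0)$ vanish, counting weights gives the formula for $j\geq3$. For $j=1,2$ it gives $X_j=\eps^{-6}Y_j+O(\eps^{-5})$ with
\[Y_1=\partial_x-\tfrac y2\partial_z+p_1\partial_w,\qquad Y_2=\partial_y+\tfrac x2\partial_z+p_2\partial_w,\]
where $p_1,p_2$ are combinations of $x^2,xy,y^2,z$.

Let $Z=[Y_1,Y_2]$. By \eqref{Norm} we have $[Y_1,Z]=2\partial_w$ and $[Y_2,Z]=0$. We introduce new coordinates by
\[(x,y,z,w)\mapsto\exp(xY_1)\exp(yY_2+zZ+w\partial_w)(0).\]
This change commutes with the rescaling, preserves $\partial_w$ and does not involve $r$ and $v$. Now $Y_1=\partial_x$, while $Y_2=\partial_y$ and $Z=\partial_z$ at $x=0$. The commutation relations give $Y_2=\partial_y+x\partial_z+x^2\partial_w$.
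\end{proof}

The error terms in Lemma~\ref{Coord} are much larger than $\lambda$, so we have to remove them. We apply the Fourier transform in $(y,z,v,w)$, with dual variables $(\eta,\zeta,\vartheta,\omega)$. We restrict to $\omega>0$ and replace $r$ by $r'=\omega^{1/2}r$. The leading terms of $\sum_{j\geq3}e_jX_j$ become $\eps^{-9}\omega^{1/2}D$, where $D$ is a fixed operator in $r'$ to which Lemma~\ref{Landau} applies, with the matrices $e_3,\ldots,e_n$. If $n=2$, we set $D=D^+=0$ and $\Pi=1$. The leading terms of $e_1X_1+e_2X_2$ become $\eps^{-6}\widehat T$, where
\[\widehat T=e_1L,\qquad L=\partial_x-q\,\iota,\qquad q=\eta+\zeta x+\omega x^2,\qquad\iota=ie_1e_2.\]
The matrix $\iota$ is a Hermitian involution that anticommutes with $e_1$. Both $\iota$ and $e_1$ commute with $\Pi$.

Let $\mathfrak A$ be the algebra of scalar differential operators in $(x,\eta,\zeta,\vartheta,\omega)$ whose coefficients are polynomials in $x,\eta,\zeta,\vartheta,\omega^{\pm1/2}$. Let $\mathfrak B$ be the algebra of continuous operators on $\Sch(\R^{2m}_{r'};E)$, and let $\mathfrak R=\mathfrak A\otimes\mathfrak B$ be the algebraic tensor product. Every differential operator with polynomial coefficients in the original variables becomes an element of $\mathfrak R$. The Taylor series $T_\eps$ of the rescaled operator $T_b$ is thus a formal Laurent series in $\eps$ with coefficients in $\mathfrak R$.

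\begin{lemma}\label{Formal}
There are formal power series $A=\Pi+O(\eps)$ and $B=\Pi+O(\eps)$ with coefficients in $\mathfrak R$ such that $T_\eps A=\eps^{-6}B\widehat T$.
\end{lemma}
\begin{proof}
We begin with the usual Grushin reduction to $\ker D$. Write $T_\eps=\eps^{-9}\omega^{1/2}D+Y$ with $Y=O(\eps^{-7})$, and set
\[A_1=(1+\eps^9\omega^{-1/2}D^+Y)^{-1}\Pi=\Pi+O(\eps^2).\]
From $A_1=\Pi-\eps^9\omega^{-1/2}D^+YA_1$ we get $T_\eps A_1=\Pi YA_1=\Pi Y\Pi+O(\eps^{-5})$. As $\pi_0e_j\pi_0=0$ for $j\geq3$, this reads
\[T_\eps A_1=\eps^{-6}e_1H,\qquad H=L\Pi+\sum_{j\geq1}\eps^jH_j,\qquad H=\Pi H\Pi.\]
The matrix $e_1\cdots e_n$ anticommutes with $D^+$, $Y$ and $e_1$, and it commutes with $\Pi$. Hence it commutes with $H$. On the range of $\Pi$ it is a nonzero multiple of $\iota$ by Lemma~\ref{Landau}(iv). The $H_j$ therefore lie in
\[\mathfrak R_0=\mathfrak A\otimes(\mathfrak B_+\oplus\mathfrak B_-),\qquad\mathfrak B_\pm=\Pi_\pm\mathfrak B\Pi_\pm,\quad\Pi_\pm=\tfrac12(1\pm\iota)\Pi.\]

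We claim that $[L,\cdot\,]$ maps $\mathfrak R_0$ onto itself. On $\mathfrak A\otimes\mathfrak B_\pm$ it acts on the first factor as $[\partial_x\mp q,\cdot\,]$. With $\Phi=\int_0^xq\,dx$ we have $\partial_x\mp q=e^{\pm\Phi}\partial_xe^{\mp\Phi}$, and conjugation by $e^{\pm\Phi}$ is an automorphism of $\mathfrak A$. Finally, $[\partial_x,\cdot\,]$ is surjective on $\mathfrak A$, as one sees by integrating the coefficients. This proves the claim.

Starting from $C_0=\Pi$, we can thus solve $[L,C_k]=-\sum_{j=1}^kH_jC_{k-j}$ recursively in $\mathfrak R_0$. The series $C=\sum\eps^kC_k$ satisfies $HC=CL$. We set $A=A_1C$ and $B=e_1Ce_1^{-1}$.
\end{proof}

From now on $\eps^{-6}=e^\tau$ with $\tau\to\infty$. We call a family $U_\tau\in\Sch(\R^d;E)$ \emph{tempered} if its partial Fourier transform is supported in $\omega\geq1/\tau$ and each of its Schwartz seminorms grows at most polynomially in $\tau$. The elements of $\mathfrak R$ preserve tempered families.

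\begin{corollary}\label{Transfer}
Assume \eqref{Est}. If $\Pi U_\tau=U_\tau$ and both $U_\tau$ and $e^\tau\widehat TU_\tau$ are tempered, then
\[\|U_\tau\|_p\leq C'\|(e^\tau\widehat T-\lambda)U_\tau\|_p+O(e^{-\tau/7}),\]
where $C'$ does not depend on the family.
\end{corollary}
\begin{proof}
Truncate $A$ and $B$ after the term $\eps^{10}$. We apply \eqref{Est}, in the rescaled coordinates, to $AU_\tau$ cut off to a fixed neighborhood of $x_0$. The cutoff costs $O(\eps^\infty)$. By Lemma~\ref{Formal} and Taylor's formula, $T_bAU_\tau=Be^\tau\widehat TU_\tau+O(\eps\tau^k)$ in $L^p$ for some $k$. Replacing $A$ and $B$ by $\Pi$ produces errors of the same kind, and $\eps\tau^k=O(e^{-\tau/7})$.
\end{proof}

\subsection{The double well}
\begin{theorem}\label{Even}
If $n$ is even and the tuple has a simple degeneracy, then \eqref{Est} fails for all $p>2$, all $\lambda\in\C\setminus\R$ and all $b$.
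\end{theorem}
\begin{proof}
Assume \eqref{Est}. Write $\omega=\tau^{-1/2}\omega'$ and let $(\eta,\zeta,\vartheta,\omega')$ vary in a fixed compact box on which $\zeta<0<\omega'$ and whose interior meets the set $|\zeta|^3=6\omega'^2$. For large $\tau$ the polynomial $q$ has two real zeros $x_*$ and $x_*+\ell$, where
\[x_*\to-\eta/\zeta,\qquad\omega\ell=(\zeta^2-4\eta\omega)^{1/2}\to|\zeta|.\]
In particular $\ell$ is of order $\tau^{1/2}$. In the variable $s=x-x_*$ we have $q=\omega s(s-\ell)$. Its primitive $\Psi(s)=\omega(s^3/3-\ell s^2/2)$ satisfies
\begin{equation}\label{Psi}
\Psi(s)+\Psi(\ell-s)=-\frac{\omega\ell^3}6,\qquad\Psi(s)\leq-\frac{\omega\ell}{12}s^2\quad\text{for }s\leq\frac{5\ell}4.
\end{equation}

Fix $\psi\in C_c^\infty(-\frac14,\frac14)$ with $0\leq\psi\leq1$ and $\psi=1$ near $0$. We set
\[f_+(s)=\psi(s/\ell)e^{\Psi(s)},\qquad\Theta=\int_\R f_+e^\Psi,\qquad u_+(s)=\frac{e^{\Psi(s)}}\Theta\int_{-\infty}^{\ell-s}f_+e^\Psi,\]
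as well as $f_-(s)=f_+(\ell-s)$ and $u_-(s)=u_+(\ell-s)$. The identity in \eqref{Psi} gives
\begin{equation}\label{Tunnel}
e^\tau(\partial_x\mp q)u_\pm=\mp\mu f_\mp,\qquad\mu=\Theta^{-1}\exp\big(\tau-\omega\ell^3/6\big).
\end{equation}
We have $0\leq u_+\leq e^\Psi$, with $u_+=e^\Psi$ for $s\leq3\ell/4$ and $u_+=0$ for $s\geq5\ell/4$. The inequality in \eqref{Psi} thus has the following consequences, which include all derivatives with respect to the parameters. The Schwartz seminorms of $u_\pm$ and $f_\pm$ grow at most polynomially in $\tau$. Those of $u_\pm-f_\pm$ are $O(e^{-c\tau})$ with $c>0$. Finally, $f_+\to e^{\zeta(x+\eta/\zeta)^2/2}$ in $\Sch$ and $\Theta\to(\pi/|\zeta|)^{1/2}$.

Choose a Gaussian $\varphi\in\K$, where $\varphi=1$ if $n=2$. Choose a unit vector $\sigma_+\in E_0$ with $\iota\sigma_+=\sigma_+$ and set $\sigma_-=e_1\sigma_+$. For a smooth function $g(\eta,\zeta,\vartheta,\omega')$ supported in our box, let $U_\tau$ have the partial Fourier transform
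\[\frac{\lambda g}{\lambda^2-\mu^2}\,\big(\lambda u_+\sigma_+-\mu u_-\sigma_-\big)\,\varphi(\omega^{1/2}r).\]
By \eqref{Tunnel}, the transform of $e^\tau\widehat TU_\tau$ is
\[\frac{\lambda g}{\lambda^2-\mu^2}\,\big(\mu^2f_+\sigma_+-\lambda\mu f_-\sigma_-\big)\,\varphi(\omega^{1/2}r).\]
Since $\lambda\notin\R$, the quotients $\mu^k/(\lambda^2-\mu^2)$, $k=0,1,2$, are bounded together with all their derivatives with respect to $\log\mu$. The derivatives of $\log\mu$ grow polynomially in $\tau$. Hence both families are tempered. Up to an exponentially small error, $(e^\tau\widehat T-\lambda)U_\tau$ has the transform $-\lambda gf_+\sigma_+\varphi(\omega^{1/2}r)$.

We apply Corollary~\ref{Transfer} and keep only the $\sigma_+$-component on the left. Then we substitute $\tau^{1/2}w$ for $w$ and $\tau^{1/4}r$ for $r$. This multiplies both norms by the same power of $\tau$, so the error still tends to zero. Observe that
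\[\log\mu=\tau\Big(1-\frac{|\zeta|^3}{6\omega'^2}+o(1)\Big).\]
Thus $\lambda^2/(\lambda^2-\mu^2)$ converges boundedly and almost everywhere to the characteristic function of $\Omega=\{|\zeta|^3>6\omega'^2\}$. Dominated convergence in the Fourier integrals and Fatou's lemma yield
\[\|\Fo^{-1}(1_\Omega g\Lambda)\|_{L^p(\R^d)}\leq C'|\lambda|\,\|\Fo^{-1}(g\Lambda)\|_{L^p(\R^d)},\qquad\Lambda=e^{\zeta(x+\eta/\zeta)^2/2}\varphi(\omega'^{1/2}r).\]

For fixed $(x,r)$, the function $\Lambda$ is a smooth Fourier multiplier on a neighborhood of our box. After a cutoff, its multiplier norm decreases rapidly in $(x,r)$, and that of $1/\Lambda$ is bounded for $|x|,|r|\leq1$. We can therefore drop $\Lambda$ and the variables $x,r$ on both sides, at the cost of a constant. Taking for $g$ the product of a function of $(\zeta,\omega')$ with a fixed function of $(\eta,\vartheta)$, we obtain the estimate of Corollary~\ref{Feff} for the plane domain $\Omega$. Its boundary $\omega'=|\zeta|^{3/2}/\sqrt6$ has nonzero curvature, so this is a contradiction.
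\end{proof}

\section{Fat tuples}
In this section $M$ is compact and the tuple is fat. In particular $n$ is even.

In a coordinate chart we complete the tuple to a frame $X_1,\ldots,X_d$ and use $h_k=\langle\xi,X_k(x)\rangle$ as coordinates in the fibers of $T^*M$. Write $h=(h',h'')\in\R^n\times\R^{d-n}$. Let $\mathcal H^k$ be the space of $\operatorname{End}(E)$-valued functions $f(x,h)$, smooth for $h\neq0$, with $f(x,th',t^2h'')=t^kf(x,h)$ for $t>0$. Let $\mathcal H_0^k$ consist of those that vanish to infinite order at $h''=0$. Equivalently, they are Schwartz functions of $h'$ that depend smoothly on $x$ and on $h''\neq0$. After cutting $f$ off near $h=0$, we set
\[\operatorname{Op}(f)u(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}f(x,h(x,\xi))\,\Fo u(\xi)\,d\xi.\]

We use the theorem of Nagel and Stein \cite{NS} that $\operatorname{Op}(f)$ is locally bounded in $L^p$, $1<p<\infty$, for $f\in\mathcal H^0$. These symbols belong to H\"ormander's class $S^0_{1/2,1/2}$, so the operators are pseudolocal. If $f$ has negative degree, the symbol has negative order. The localized operator is then compact in $L^2$ and bounded in every $L^p$, and hence compact in every $L^p$ by interpolation.

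\begin{lemma}\label{Param}
There are operators $B_0$ and $B_1$ that preserve $C^\infty(M;E)$ such that, in every $L^p$, the operator $B_0$ is bounded and the operators $B_1$, $T_bB_0$ and $T_bB_1+B_0-\id$ are compact.
\end{lemma}
\begin{proof}
Differentiating at fixed $\xi$, write $X_jh_k=\sum_lc_{jk}^l(x)h_l$. Up to a smoothing operator, we have $T_b\operatorname{Op}(f)=\operatorname{Op}(Df+Rf+R'f)$, where
\[D=\sum_{j=1}^ne_jP_j,\qquad P_j=ih_j+\sum_{k\leq n<l}c_{jk}^lh_l\,\partial_{h_k}.\]
Here $D$ raises the degree by one and $R'$ lowers it by one. The operator $R=\sum e_jR_j$ preserves it, and the $R_j$ are scalar differential operators. We regard the $P_j$ as operators in $h'$ with parameters $(x,h'')$. Then $[P_j,P_k]=iG_{jk}$, evaluated at the covector with coordinates $(0,h'')$. By fatness, Lemma~\ref{Landau} applies whenever $h''\neq0$. It gives maps $\Pi:\mathcal H_0^k\to\mathcal H_0^k$ and $D^+:\mathcal H_0^k\to\mathcal H_0^{k-1}$.

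Write $D=D_0+D_1$ with $D_0=i\sum e_jh_j$. Then $D_0^2=|h'|^2$, and $D_1$ is linear in $h''$. So $\sum_k(-D_0^{-1}D_1)^kD_0^{-1}$ solves $Dg=1$ as a formal power series in $h''$. We apply Borel's lemma on $|h'|=1$, with support in $|h''|\leq1$, and extend by homogeneity. This gives $g_0\in\mathcal H^{-1}$ with $r=1-Dg_0\in\mathcal H_0^0$. The symbols $s_0=\Pi r$ and $g=g_0+D^+r$ satisfy
\[Dg+s_0=1,\qquad Ds_0=0.\]
By Lemma~\ref{Landau}(iv), the range of $s_0$ lies in one of the two eigenspaces of $e_1\cdots e_n$, and this eigenspace is locally constant in $(x,h'')$. The range of $Rs_0$ lies in the other one. Hence $\Pi Rs_0=0$, and $s_1=-D^+Rs_0\in\mathcal H_0^{-1}$ satisfies $Ds_1+Rs_0=0$.

Thus $T_b\operatorname{Op}(s_0+s_1)$ and $T_b\operatorname{Op}(g)+\operatorname{Op}(s_0+s_1)-\id$ involve only symbols of negative degree. Take a partition of unity $\chi_\alpha$ subordinate to charts, and cutoff functions $\widetilde\chi_\alpha$ that equal $1$ near the support of $\chi_\alpha$. By pseudolocality, $B_0=\sum\widetilde\chi_\alpha\operatorname{Op}(s_0+s_1)\chi_\alpha$ and $B_1=\sum\widetilde\chi_\alpha\operatorname{Op}(g)\chi_\alpha$ have the required properties.
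\end{proof}

\begin{theorem}\label{Fat}
For a fat tuple on a compact manifold, we have $\sigma_S(T_p)=\sigma_S(T_2)$ for all $1<p<\infty$. In particular, $\rho_S(T_p)$ contains every $s$ with $|\underline s|>\frac12\sup_M\big(\sum_j(\dv X_j)^2\big)^{1/2}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Compl} it suffices to consider the complexifications. By Lemma~\ref{Zero}, the point $0$ belongs to the spectrum for every $p$. Let $\lambda\neq0$. Lemma~\ref{Param} gives
\[(T_p-\lambda)(B_1-\lambda^{-1}B_0)=\id+K,\]
where $K$ is compact in every $L^p$. Hence the range of $T_p-\lambda$ is closed and of finite codimension. Its annihilator is the kernel of $T^*-\overline\lambda$ in $L^{p'}$, and it is contained in the kernel of $\id+K^*$.

The kernel of $\id+K^*$ in $L^q$ shrinks as $q$ grows, while the kernel of $\id+K$ in $L^{q'}$ grows. Both have the same finite dimension, so they do not depend on $q$. It follows that the kernel of $T^*-\overline\lambda$ is the same in all $L^q$. Lemma~\ref{Param} applies also to $T^*$, so the same is true for the kernel of $T-\lambda$. Therefore the bijectivity of $T_p-\lambda$ does not depend on $p$.

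The last assertion holds because $T_2+\frac12\sum e_j\dv X_j$ is self-adjoint.
\end{proof}

\begin{remark}
In the Clifford setting of \cite{Gantner}, the operator $T$ is taken on the common domain of its components. Whenever it is closed there, it is a realization in our sense, and our negative results apply to it. For fat tuples one has to pass to the closure $T_p$: the functions in Lemma~\ref{Zero} show that $\|X_ju\|_p$ is not controlled by $\|Tu\|_p+\|u\|_p$. The construction of the calculus only requires a closed right linear operator with \eqref{Hyp}, so it applies to $T_p$.
\end{remark}

\section{The existence of the $S$-functional calculus}
\begin{theorem}\label{Empty}
Let $M$ be any manifold and suppose that the tuple has a simple degeneracy. Then $\sigma_S(T)=\F_0$ for every realization of $T$ in $L^p$ with $p\neq2$.
\end{theorem}
\begin{proof}
One of the exponents $p$ and $p'$ is greater than $2$, and both $T$ and $T^*$ are of the form $T_b$. By Theorem~\ref{Odd} or Theorem~\ref{Even}, one of the two estimates in Lemma~\ref{Compl} fails for every nonreal $\lambda$.
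\end{proof}

\begin{theorem}\label{Main}
Let $M$ be compact, $n\geq2$ and $d\geq n+2$. For an open and dense set of tuples, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\rho_S(T_p)\neq\emptyset$ for some $p\in(1,\infty)\setminus\{2\}$.
\item $\rho_S(T_p)$ is nonempty and independent of $p\in(1,\infty)$.
\item The tuple is fat.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the set from Lemma~\ref{Generic}. Theorem~\ref{Fat} shows that (iii) implies (ii), which implies (i). A tuple in this set that is not fat has a simple degeneracy, so (i) fails by Theorem~\ref{Empty}.
\end{proof}

If $n$ is an odd multiple of $2^{4a+b}$ with $0\leq b\leq3$, its Radon--Hurwitz number is $\mathrm{RH}(n)=8a+2^b$.

\begin{corollary}
Let $M$ be compact, $n\geq2$ and $d-n\geq\max\{2,\mathrm{RH}(n)\}$. For an open and dense set of tuples, $\sigma_S(T_p)=\F_0$ for all $p\neq2$. If on the other hand $0<d-n<\mathrm{RH}(n)$, then some compact manifold of dimension $d$ carries a nonempty open set of tuples for which the calculus exists in every $L^p$.
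\end{corollary}
\begin{proof}
We recall the known restriction on fat distributions, cf.\ \cite{Montgomery}. If the tuple is fat and $\xi$ runs through a basis of $\D_x^\perp$, the maps $\kappa\mapsto G(\xi)\kappa$ are $d-n$ pointwise independent vector fields on the unit sphere of $\R^n$. By Adams' theorem \cite{Adams}, there are at most $\mathrm{RH}(n)-1$ such fields. The first claim thus follows from Theorem~\ref{Main}.

If $0<d-n<\mathrm{RH}(n)$, there are $d-n$ anticommuting skew-symmetric integer $n\times n$ matrices with square $-1$. They are the structure constants of a group of Heisenberg type \cite{Kaplan}, which has a compact quotient. The left invariant generators descend to a fat tuple on this quotient, and fatness is an open condition.
\end{proof}

For quaternionic operators no genericity is needed.

\begin{corollary}\label{Quat}
In each of the following cases, $\sigma_S(T)=\F_0$ for every realization in $L^p$ with $p\neq2$.
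\begin{enumerate}[(i)]
\item $n=2$, $d\geq4$, and $X_1,X_2$ and their iterated commutators span every tangent space.
\item $n=3$, and the $X_j$ and $[X_j,X_k]$ span a space of dimension at least $5$ at some point.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $\D$ is not involutive, so $X_1$, $X_2$ and $[X_1,X_2]$ are independent on a nonempty open set. Their span is not involutive there. At some point, one of the fields $[X_j,[X_1,X_2]]$ thus lies outside this span. A covector that annihilates the span but not this field is a simple degeneracy.

In case (ii) there are two linearly independent Levi matrices at the given point. Linearly independent skew-symmetric $3\times3$ matrices have different one-dimensional kernels, so there is again a simple degeneracy.
\end{proof}

We finally consider operators with a scalar part. Realizations are defined as before, and Lemma~\ref{Compl} holds with the same proof.

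\begin{theorem}\label{Para}
Let $X_0,\ldots,X_n$ be a tuple of length $n+1$ and let $T=X_0+\sum_{j=1}^ne_jX_j$.
\begin{enumerate}[(i)]
\item If $n$ is odd and one Levi matrix of the tuple is invertible, then $\sigma_S(T)=\F_0$ for every realization in every $L^p$, including $p=2$.
\item If $n$ is even and the tuple has a simple degeneracy, then $\sigma_S(T)=\F_0$ for every realization in $L^p$ with $p\neq2$.
\end{enumerate}
On a compact manifold, these assumptions hold for an open and dense set of tuples if $d\geq n+2$ in case (i), and if $n\ge2$ and $d\geq n+3$ in case (ii).
\end{theorem}
\begin{proof}
On $E\oplus E$ consider the anticommuting skew-Hermitian matrices
\[\widetilde e_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\widetilde e_j=\begin{pmatrix}0&e_j\\e_j&0\end{pmatrix},\]
and the operator $\widetilde T_b=\sum_{j=0}^n\widetilde e_j(X_j+b_j)$. For $b=(-\lambda,0,\ldots,0)$, it acts on the first summand as $T-\lambda$. For $b_0=\dv X_0+\overline\lambda$ and $b_j=\dv X_j$, it acts on the second summand as $T^*-\overline\lambda$. If $\rho_S(T)\neq\emptyset$, Lemma~\ref{Compl} therefore gives \eqref{Est}, with spectral parameter $0$, in $L^p$ on the first summand and in $L^{p'}$ on the second.

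By Lemma~\ref{Landau}(iv), $E_0$ is the sum of its intersections with the two summands. The operators $D^+$ and $\widetilde e_j$ interchange the summands. In the proofs of Lemmas~\ref{Zero} and~\ref{Transport}, the correction $U_1$ hence lies in the same summand as $U$.

In case (i), $E_0$ meets one of the summands nontrivially, and the proof of Lemma~\ref{Zero} contradicts the corresponding estimate. In case (ii), $E_0$ meets both summands, because the last of the rotated matrices in Section~\ref{OddSec} preserves $E_0$ and interchanges them. With spectral parameter $0$, the differential equation for $\sigma$ preserves the summands. So the proof of Theorem~\ref{Odd} contradicts the estimate whose exponent is greater than $2$.

The last assertion follows from Lemma~\ref{Generic} and the perturbations in its proof, since a tuple of odd length is never fat.
\end{proof}

\begin{remark}
Our results do not decide \eqref{Hyp} for vector operators of tuples that are neither fat nor have a simple degeneracy. For $d\geq n+2$ these tuples form a nowhere dense set. For $d=n+1$ there are no simple degeneracies, and only the contact case is settled, by Theorem~\ref{Fat}.
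\end{remark}

\begin{example}
On $\R^5$ consider the quaternionic operator
\[T=e_1\partial_1+e_2(\partial_2+x_1\partial_4)+e_3(\partial_3+x_1\partial_5).\]
Each of its three components generates a group of isometries in every $L^p$. The operator is symmetric and its coefficients grow at most linearly, so its closure in $L^2$ is self-adjoint \cite{Chernoff}. For every real $t\neq0$, the dilation $x\mapsto(tx_1,tx_2,tx_3,t^2x_4,t^2x_5)$ conjugates $T$ to $tT$. Hence
\[\sigma_S(T)=\R\qquad\text{in }L^2(\R^5;\H).\]
The $S$-resolvent set is nonempty but contains no real point, which is the situation for which the calculus of \cite{Gantner} was designed. However, $[X_1,X_2]=\partial_4$ and $[X_1,X_3]=\partial_5$, so Corollary~\ref{Quat} gives
\[\sigma_S(T)=\H\qquad\text{in }L^p(\R^5;\H)\text{ for every }p\neq2.\]
\end{example}

\end{document}
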